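\documentclass[10pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\large\scshape\filcenter}{\thesection.}{0.5ex}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5ex}{}[.]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathrm B}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
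\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\spn}{span}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX\inner[2]{\langle}{\rangle}{#1,#2}

\title{A Short Proof of Generic Uniqueness of the Rotational Motion\\in Parallel-Beam and Diffraction Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbau and Schmutz proved that the rotational motion of an asymmetric object is determined by its diffraction tomography data and, up to a reflection, by its parallel-beam data, and that the objects violating their asymmetry conditions form nowhere dense sets. We give short, self-contained proofs of these results. Both genericity theorems follow from one observation: a polynomial becomes asymmetric when we add any nonzero multiple of an explicit combination of three high derivatives of a radial bump function. Checking this only requires comparing orders of vanishing at the origin. The uniqueness results follow from a transport equation, which also shows that the nondegeneracy assumption on the motion in the parallel-beam model can be dropped.
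\end{abstract}

\section{Introduction}
If the orientations from which a sample was imaged are unknown, they have to be extracted from the images before a tomographic inversion can start. The classical tools for this, developed for electron microscopy, are the common line method and the moment method \cite{Hee87,Gon88}. Symmetries of the sample can hide its orientation, so uniqueness can only be expected for generic samples. Results of this kind were obtained with moments in \cite{Lam08} for the ray transform and in \cite{KurZic21} for a model with diffraction.

For a sample rotating continuously, such as a cell in an optical or acoustic trap, the data can be differentiated in time. This leads to the infinitesimal common line method of \cite{ElbRitSchSchm20} and the infinitesimal common circle method of \cite{QueElbSchSte24}. In \cite{ElbSchm25}, Elbau and Schmutz found for each method an asymmetry condition which guarantees uniqueness, and they showed that it fails only on a nowhere dense set. Theirs are the only earlier proofs of these statements known to us.

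Most of the work in \cite{ElbSchm25} goes into the density of the asymmetric objects. A smooth object is perturbed there by small balls centered at points in general position, with a separate notion of general position for each model. Cancellation between object and perturbation is then excluded by holomorphic continuation and Paley--Wiener asymptotics in one model, and by almost periodicity in the other.

We perturb polynomials instead. A symmetry in the sense of \cite{ElbSchm25} means that a rotational derivative of the Fourier transform vanishes along a semicircle or a line through the origin. For a fixed polynomial, all these derivatives lie in one finite-dimensional space, so the nonzero ones vanish at the origin to a bounded order. For our perturbation, they are all nonzero and vanish to a higher order. Hence the two cannot cancel. Studying the Fourier transform at the origin is the viewpoint of the moment method, see \cite{KurZic21}, and finite-dimensional rotation invariant spaces of objects are a standard device in that field, see \cite{ShaKilKhoLanSin19}. No result from these papers or from \cite{ElbSchm25} is used in our proofs.

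We treat the two models in turn:
\begin{itemize}
\item Section~\ref{sec:dt} deals with diffraction tomography. Proposition~\ref{thm:dt_unique} and Theorem~\ref{thm:dt_generic} are the uniqueness and genericity results \cite[Proposition~2.5, Theorem~2.14]{ElbSchm25}. The new density argument, which serves both models, is in Section~\ref{sec:construction}.
\item Section~\ref{sec:pb} deals with parallel-beam tomography. Theorem~\ref{thm:pb_unique} contains \cite[Theorem~3.14]{ElbSchm25}, and its proof avoids the computation of the third order common line equation. Corollary~\ref{thm:pb_all} extends it to all $C^1$ motions. Theorem~\ref{thm:pb_generic} is the genericity result \cite[Theorem~3.19]{ElbSchm25}.
\end{itemize}
For the first order statements, Propositions~\ref{thm:dt_unique} and~\ref{thm:pb_first}, and for the closedness of the sets of symmetric objects, we keep the ideas of \cite{ElbSchm25} and only shorten the calculations.

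\subsection{Reconstruction problem}
We adopt the setting of \cite{ElbSchm25}, where its physical derivation can be found. Let $\B^d_r\subset\R^d$ be the open ball of radius $r$ around the origin, and fix $r_{\mathrm s},k_0,T>0$.

\begin{definition}
The space of admissible objects, equipped with the $L^2$ norm, is
\[ \mathcal O\coloneqq\Big\{f\in L^2(\B^3_{r_{\mathrm s}};\C)\;\Big|\;\int_{\B^3_{r_{\mathrm s}}}xf(x)\dd x=0\Big\}. \]
A motion is a map $R\in C^1([0,T];\SO(3))$ for which $R(0)$ is the identity. Its angular velocity $\omega\colon[0,T]\to\R^3$ is given by $R'(t)y=R(t)(\omega(t)\times y)$ for all $y\in\R^3$.
\end{definition}

Since this differential equation is linear, $\omega$ determines $R$. The Fourier transform
\[ \hat f(\kappa)\coloneqq(2\pi)^{-\frac32}\int_{\B^3_{r_{\mathrm s}}}f(x)\e^{-\iu\inner x\kappa}\dd x \]
of a function $f\in L^2(\B^3_{r_{\mathrm s}})$ is real analytic, and $\widehat{f\circ Q}=\hat f\circ Q$ for $Q\in\SO(3)$. We have $f\in\mathcal O$ if and only if $\nabla\hat f(0)=0$. The Cauchy--Schwarz inequality gives $\sup_\kappa\norm{\nabla\hat f(\kappa)}\le C\norm f_{L^2}$, so that
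\begin{equation}\label{eq:continuity}
(f,\kappa)\mapsto\nabla\hat f(\kappa)\text{ is continuous on }\mathcal O\times\R^3.
\end{equation}
Throughout, $\inner ab\coloneqq\sum_ja_jb_j$, and the second argument will always be real.

In both models, the data are values of the function $F(t,\kappa)\coloneqq\hat f(R(t)\kappa)$. This function and all its derivatives in $\kappa$ are of class $C^1$, and the chain rule gives the transport equation
\begin{equation}\label{eq:transport}
\partial_tF(t,\kappa)=\inner{\nabla_\kappa F(t,\kappa)}{\omega(t)\times\kappa}.
\end{equation}
We write vectors in $\R^3$ as pairs in $\R^2\times\R$. With $k^\perp\coloneqq(-k_2,k_1)$, the vector product is then
\begin{equation}\label{eq:cross}
(w,\zeta)\times(k,z)=\big(\zeta k^\perp-zw^\perp,\inner{w^\perp}k\big).
\end{equation}

\section{Reconstruction from diffraction tomography data}\label{sec:dt}
In the first model, $F(t,\cdot)$ is observed on a hemisphere through the origin.

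\begin{definition}
Let $h(\mu)\coloneqq\sqrt{k_0^2-\mu^2}-k_0$ for $\mu\in I\coloneqq(-k_0,k_0)$. The diffraction tomography measurements of $f\in\mathcal O$ under a motion $R$ are
\[ \hat m(t,k)\coloneqq F\big(t,(k,h(\norm k))\big),\quad t\in[0,T],\;k\in\B^2_{k_0}. \]
\end{definition}

\begin{problem}
For which objects $f$ does $\hat m$ determine $R$?
\end{problem}

\subsection{Objects whose motion is uniquely determined}
The following condition was introduced in \cite[Definition~2.3]{ElbSchm25}.

\begin{definition}
An object $f\in\mathcal O$ is DT-symmetric if there are $\xi,\eta,\nu\in S^2$ with $\inner\xi\eta=0$ and
\begin{equation}\label{eq:dt_sym}
\inner{\nabla\hat f(\mu\xi+h(\mu)\eta)}{(\mu\xi+h(\mu)\eta)\times\nu}=0\text{ for all }\mu\in I.
\end{equation}
These objects form the set $\mathcal S_{\mathrm{DT}}$.
\end{definition}

\begin{proposition}\label{thm:dt_unique}
Let $\hat m$ be the diffraction tomography measurements of $f\in\mathcal O$ under a motion $R$ with angular velocity $\omega$. Let $t\in[0,T]$ and $u=(\rho_u\phi_u,\zeta_u)$ with $\rho_u,\zeta_u\in\R$ and $\phi_u\in S^1$. The infinitesimal common circle equation
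\begin{equation}\label{eq:circle}
\partial_t\hat m(t,\mu\phi_u)=(\mu\zeta_u-h(\mu)\rho_u)\inner{\nabla_k\hat m(t,\mu\phi_u)}{\phi_u^\perp}\text{ for all }\mu\in I
\end{equation}
holds if $u=\omega(t)$. For $f\notin\mathcal S_{\mathrm{DT}}$, it holds only in this case.
\end{proposition}
\begin{proof}
For $\kappa\coloneqq(\mu\phi_u,h(\mu))$, we have $u\times\kappa=(\mu\zeta_u-h(\mu)\rho_u)(\phi_u^\perp,0)$ by \eqref{eq:cross}. The derivative of the radial function $k\mapsto h(\norm k)$ at $\mu\phi_u$ in the direction $\phi_u^\perp$ is zero, so the right-hand side of \eqref{eq:circle} equals $\inner{\nabla_\kappa F(t,\kappa)}{u\times\kappa}$. By \eqref{eq:transport}, the difference of the two sides is
\[ \inner{\nabla_\kappa F(t,\kappa)}{(\omega(t)-u)\times\kappa}=\inner[\big]{\nabla\hat f(R(t)\kappa)}{(R(t)\kappa)\times R(t)(u-\omega(t))}. \]
This is zero for $u=\omega(t)$. If it vanishes on $I$ for some $u\ne\omega(t)$, then \eqref{eq:dt_sym} holds with $\xi=R(t)(\phi_u,0)$, $\eta=R(t)e_3$, and $\nu$ parallel to $R(t)(u-\omega(t))$.
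\end{proof}

In particular, if $f\notin\mathcal S_{\mathrm{DT}}$, then any admissible object and motion producing the same data have the same angular velocity, so $\hat m$ determines $R$.

\subsection{Construction of asymmetric functions}\label{sec:construction}
To cover the parallel-beam model at the same time, we allow lines as well as semicircles.

\begin{definition}
A test pair $(H,\nu)$ consists of a curve
\[ H\colon I\to\R^3,\;H(\mu)=\mu\xi+\sigma h(\mu)\eta,\text{ with orthonormal }\xi,\eta\text{ and }\sigma\in\{0,1\}, \]
and a vector $\nu\in S^2$ such that $H\times\nu$ does not vanish identically. For $f\in L^2(\B^3_{r_{\mathrm s}})$, we set
\[ L_{H,\nu}f\colon I\to\C,\;L_{H,\nu}f(\mu)\coloneqq\inner{\nabla\hat f(H(\mu))}{H(\mu)\times\nu}. \]
\end{definition}

The function $L_{H,\nu}f$ is analytic and depends linearly on $f$. By the order of a nonzero analytic function on $I$, we mean its order of vanishing at $\mu=0$. For polynomials, these orders are bounded.

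\begin{lemma}\label{thm:low}
For every polynomial $p$ on $\B^3_{r_{\mathrm s}}$, there is an $N\in\N$ such that, for all test pairs $(H,\nu)$, the function $L_{H,\nu}p$ is either zero or of order at most $2N$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the space of all polynomials up to some degree, chosen such that $p\in\mathcal P$. We claim that every $L_{H,\nu}p$ lies in the finite-dimensional space
\[ W\coloneqq\spn\big\{\mu\mapsto\hat q(\mu,\sigma h(\mu),0)\;\big|\;q\in\mathcal P,\;\sigma\in\{0,1\}\big\}. \]
Given a test pair, let $Q\in\SO(3)$ have the columns $\xi,\eta,\xi\times\eta$, and let $A$ be the antisymmetric matrix with $A\kappa=\kappa\times\nu$. Then $s\mapsto p\circ(\e^{sA}Q)$ is a smooth curve in $\mathcal P$. Since the Fourier transform commutes with rotations, the derivative $q\in\mathcal P$ of this curve at $s=0$ satisfies
\[ \hat q(\mu,\sigma h(\mu),0)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\hat p(\e^{sA}H(\mu))=L_{H,\nu}p(\mu), \]
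which proves the claim. Functions of pairwise different orders are linearly independent, so only finitely many orders occur in $W$.
\end{proof}

For the perturbation, we fix a radial function $\psi\in C^\infty_{\mathrm c}(\B^3_{r_{\mathrm s}})$ with $\hat\psi(0)\ne0$ and define for $N\in\N$
\begin{equation}\label{eq:g}
g_N\coloneqq\sum_{j=1}^3(-\Delta)^{N+j}\partial_{x_j}\psi,\quad\text{so that}\quad\hat g_N(\kappa)=\iu\hat\psi(\kappa)\sum_{j=1}^3\norm\kappa^{2(N+j)}\kappa_j.
\end{equation}
As $\nabla\hat g_N(0)=0$, we have $g_N\in\mathcal O$.

\begin{lemma}\label{thm:high}
For every test pair $(H,\nu)$, the function $L_{H,\nu}g_N$ is nonzero and of order greater than $2N$.
\end{lemma}
\begin{proof}
The vector $v(\mu)\coloneqq H(\mu)\times\nu$ is orthogonal to $H(\mu)$, so the radial factors in \eqref{eq:g} have zero derivative at $H(\mu)$ in this direction. Hence
\[ L_{H,\nu}g_N(\mu)=\iu\hat\psi(H(\mu))\sum_{j=1}^3\norm{H(\mu)}^{2(N+j)}v_j(\mu). \]
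Here, $\hat\psi\circ H$ has order $0$, while $h$ and $\norm H^2$ have order $2$. Each $v_j$ is a linear combination of $\mu$ and $h(\mu)$ and is thus zero or of order $1$ or $2$. The $j$th summand is therefore zero or of order $2(N+j)+1$ or $2(N+j)+2$. Since $v$ does not vanish identically, some summand is nonzero. The nonzero summands have pairwise different orders, all greater than $2N$, and the smallest of these is the order of the sum.
\end{proof}

\begin{proposition}\label{thm:dense}
The objects $f\in\mathcal O$ with $L_{H,\nu}f\ne0$ for all test pairs $(H,\nu)$ are dense in $\mathcal O$.
\end{proposition}
\begin{proof}
The space $\mathcal O$ is the orthogonal complement of $\spn\{x_1,x_2,x_3\}$, so the orthogonal projection onto $\mathcal O$ maps polynomials to polynomials. As the polynomials are dense in $L^2(\B^3_{r_{\mathrm s}})$, those in $\mathcal O$ are dense in $\mathcal O$.

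For a polynomial $p\in\mathcal O$, we choose $N$ as in Lemma~\ref{thm:low}. By Lemma~\ref{thm:high}, the equality $L_{H,\nu}p=-\varepsilon L_{H,\nu}g_N$ is then impossible for every test pair and every $\varepsilon\ne0$. Thus $p+\varepsilon g_N$ has the required property, and it tends to $p$ as $\varepsilon\to0$.
\end{proof}

\subsection{Genericity of DT-asymmetry}
It only remains to add a compactness argument.

\begin{theorem}\label{thm:dt_generic}
The DT-symmetric objects form a closed, nowhere dense subset of $\mathcal O$.
\end{theorem}
\begin{proof}
Let $f_j\to f$ in $\mathcal O$, where $f_j$ satisfies \eqref{eq:dt_sym} with the vectors $\xi_j,\eta_j,\nu_j\in S^2$, $\inner{\xi_j}{\eta_j}=0$. Along a subsequence, these converge to $\xi,\eta,\nu\in S^2$ with $\inner\xi\eta=0$, and \eqref{eq:continuity} lets us pass to the limit in \eqref{eq:dt_sym} for each $\mu$. So $\mathcal S_{\mathrm{DT}}$ is closed.

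For $H(\mu)=\mu\xi+h(\mu)\eta$ and any $\nu\in S^2$, the pair $(H,\nu)$ is a test pair, because $H$ is not contained in a line. Condition \eqref{eq:dt_sym} says that $L_{H,\nu}f=0$. The complement of $\mathcal S_{\mathrm{DT}}$ therefore contains the dense set from Proposition~\ref{thm:dense}.
\end{proof}

\section{Reconstruction from parallel-beam tomography data}\label{sec:pb}
In the second model, the hemisphere is replaced by a plane.

\begin{definition}
The parallel-beam measurements of $f\in\mathcal O$ under a motion $R$ are
\[ \hat m(t,k)\coloneqq F(t,(k,0)),\quad t\in[0,T],\;k\in\R^2. \]
\end{definition}

The reflection $\Sigma\coloneqq\operatorname{diag}(1,1,-1)$ fixes this plane pointwise, so $f\circ\Sigma$ produces the same data under the motion $\Sigma R\Sigma$. We write the angular velocity of $R$ as $\omega=(w,\zeta)$. Since $\Sigma(\omega\times\Sigma y)=(-\Sigma\omega)\times y$, the angular velocity of $\Sigma R\Sigma$ is $(-w,\zeta)$.

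\begin{problem}
For which objects $f$ and motions $R$ does $\hat m$ determine $\{R,\Sigma R\Sigma\}$?
\end{problem}

Besides the data, we use the normal derivative of $F$ on the plane, which is not measured, and a time derivative corrected for the rotation within the plane:
\[ n(t,k)\coloneqq\partial_{\kappa_3}F(t,(k,0)),\qquad D\coloneqq\partial_t-\zeta(t)(k_1\partial_{k_2}-k_2\partial_{k_1}). \]
By \eqref{eq:cross}, the transport equation \eqref{eq:transport} at $\kappa=(k,z)$ reads $DF=\inner{w^\perp}k\partial_zF-z\inner{\nabla_kF}{w^\perp}$. Evaluating this equation and its derivative in $z$ at $z=0$, we get
\begin{align}
D\hat m&=\inner{w^\perp}k\,n,\label{eq:Dm}\\
Dn&=-\inner{\nabla_k\hat m}{w^\perp}\quad\text{at all }(t,k)\text{ with }\inner{w(t)^\perp}k=0.\label{eq:Dn}
\end{align}

\subsection{Objects whose motion is determined up to the reflection}
The relevant condition is that of \cite[Definition~3.8]{ElbSchm25}.

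\begin{definition}
An object $f\in\mathcal O$ is PB-symmetric if there are $\xi,\eta\in S^2$ with $\inner\xi\eta=0$ and
\begin{equation}\label{eq:pb_sym}
\inner{\nabla\hat f(\lambda\xi)}\eta=0\text{ for all }\lambda\in\R.
\end{equation}
These objects form the set $\mathcal S_{\mathrm{PB}}$.
\end{definition}

If $f\notin\mathcal S_{\mathrm{PB}}$, we have for all $t\in[0,T]$, $v\in\R^2\setminus\{0\}$, and $a,b\in\R$ the implication
\begin{equation}\label{eq:independent}
a\inner{\nabla_k\hat m(t,\lambda v)}{v^\perp}+b\,n(t,\lambda v)=0\text{ for all }\lambda\in\R\quad\Longrightarrow\quad a=b=0.
\end{equation}
Indeed, the expression on the left is the derivative of $\hat f$ at $\lambda R(t)(v,0)$ along the vector $R(t)(av^\perp,b)$, which is orthogonal to $R(t)(v,0)$.

\begin{proposition}\label{thm:pb_first}
Let $\hat m$ be the parallel-beam measurements of $f\in\mathcal O$ under a motion with angular velocity $(w,\zeta)$, and let $t\in[0,T]$, $\phi_u\in S^1$, and $\zeta_u\in\R$. The infinitesimal common line equation
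\begin{equation}\label{eq:line}
\partial_t\hat m(t,\lambda\phi_u)=\zeta_u\inner{\nabla_k\hat m(t,\lambda\phi_u)}{\lambda\phi_u^\perp}\text{ for all }\lambda\in\R
\end{equation}
holds if $\zeta_u=\zeta(t)$ and $w(t)\in\R\phi_u$. For $f\notin\mathcal S_{\mathrm{PB}}$, it holds only in this case.
\end{proposition}
\begin{proof}
By \eqref{eq:Dm}, the difference of the two sides of \eqref{eq:line} is
\[ \lambda\Big((\zeta(t)-\zeta_u)\inner{\nabla_k\hat m(t,\lambda\phi_u)}{\phi_u^\perp}+\inner{w(t)^\perp}{\phi_u}\,n(t,\lambda\phi_u)\Big). \]
This gives the first claim. As the bracket is continuous in $\lambda$, the second follows from \eqref{eq:independent}.
\end{proof}

The data thus determine $\zeta$ and the line spanned by $w$. We obtain the length of $w$ from \eqref{eq:Dn}.

\begin{theorem}\label{thm:pb_unique}
Let $f\in\mathcal O\setminus\mathcal S_{\mathrm{PB}}$ and $\tilde f\in\mathcal O$, and let $R$ and $\tilde R$ be motions of class $C^2$ with $\tilde R'(t)e_3\ne0$ for all $t\in[0,T]$. Set $K\coloneqq\{R(t)(k,0)\mid t\in[0,T],\,k\in\R^2\}$. The parallel-beam measurements of $f$ under $R$ and of $\tilde f$ under $\tilde R$ agree if and only if
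\[ \Big(\tilde R=R\text{ and }\hat f=\hat{\tilde f}\text{ on }K\Big)\quad\text{or}\quad\Big(\tilde R=\Sigma R\Sigma\text{ and }\hat f=\hat{\tilde f}\circ\Sigma\text{ on }K\Big). \]
\end{theorem}

In \cite[Theorem~3.14]{ElbSchm25}, both objects lie outside $\mathcal S_{\mathrm{PB}}$ and both motions are nondegenerate, which for $\tilde R$ means that $\tilde Re_3$, $\tilde R'e_3$, and $\tilde R''e_3$ are linearly independent at all times. These hypotheses imply ours.

\begin{proof}
If $\tilde R=R$ or $\tilde R=\Sigma R\Sigma$, then $\tilde R(t)(k,0)$ equals $R(t)(k,0)$ or $\Sigma R(t)(k,0)$, respectively, and the condition on $K$ just restates that the measurements agree. It therefore suffices to show that common measurements $\hat m$ force $\tilde R\in\{R,\Sigma R\Sigma\}$.

We mark the quantities belonging to $(\tilde f,\tilde R)$ with a tilde. Since $\tilde R'e_3=-\tilde R(\tilde w^\perp,0)$, the function $\tilde w$ has no zeros. Proposition~\ref{thm:pb_first} for $(\tilde f,\tilde R)$ shows that $\phi_u=\tilde w(t)/\norm{\tilde w(t)}$ and $\zeta_u=\tilde\zeta(t)$ solve \eqref{eq:line}. The same proposition for $(f,R)$ then gives
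\[ \zeta=\tilde\zeta\quad\text{and}\quad w=c\tilde w,\quad\text{where }c\coloneqq\inner w{\tilde w}/\norm{\tilde w}^2\in C^1([0,T];\R). \]
In particular, the operator $D$ is the same for both pairs. Comparing \eqref{eq:Dm} for the two pairs yields $\inner{\tilde w^\perp}k(\tilde n-cn)=0$, so $\tilde n=cn$ by continuity in $k$. Hence $D\tilde n=c'n+c\,Dn$. On the line $k=\lambda\tilde w(t)$, we can insert \eqref{eq:Dn} on both sides and find
\[ (1-c(t)^2)\inner{\nabla_k\hat m(t,\lambda\tilde w(t))}{\tilde w(t)^\perp}+c'(t)\,n(t,\lambda\tilde w(t))=0\text{ for all }\lambda\in\R. \]
By \eqref{eq:independent}, we have $c^2=1$ and $c'=0$. So either $\tilde\omega=(w,\zeta)$ on all of $[0,T]$, and $\tilde R=R$, or $\tilde\omega=(-w,\zeta)$ on all of $[0,T]$, and $\tilde R=\Sigma R\Sigma$.
\end{proof}

\begin{remark}
The argument also gives a reconstruction procedure. Let $f\notin\mathcal S_{\mathrm{PB}}$, let $R$ be of class $C^2$, and write locally $w=\rho\phi$ with $C^1$ functions $\rho\ne0$ and $\phi\in S^1$. Once $\phi$ and $\zeta$ are known from \eqref{eq:line}, equation \eqref{eq:Dm} determines $\beta\coloneqq\rho n$ from the data, and \eqref{eq:Dn} becomes
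\[ \rho^2\inner{\nabla_k\hat m}{\phi^\perp}-\frac{\rho'}\rho\beta=-D\beta\quad\text{for }k\in\R\phi. \]
By \eqref{eq:independent}, this linear system for $(\rho^2,\rho'/\rho)$ has exactly one real solution. It plays the role of the third order equation of \cite{ElbRitSchSchm20}, whose unique solvability is derived from the same linear independence in \cite[Proposition~3.13]{ElbSchm25}.
\end{remark}

\subsection{Degenerate rotational motions}
The following extension is not needed for the results of \cite{ElbSchm25}. It covers, for instance, rotations about a fixed axis and motions which come to rest.

\begin{corollary}\label{thm:pb_all}
Theorem~\ref{thm:pb_unique} holds for all motions $R$ and $\tilde R$ of class $C^1$, with no condition on $\tilde R'e_3$.
\end{corollary}
\begin{proof}
Assume that the measurements agree. Proposition~\ref{thm:pb_first} shows as before that $\zeta=\tilde\zeta$ and that $w(t)$ lies on every line through the origin containing $\tilde w(t)$. So $w=0$ outside the relatively open set $U\coloneqq\{t\in[0,T]\mid\tilde w(t)\ne0\}$. By \eqref{eq:independent}, the analytic function $n(t,\cdot)$ never vanishes identically, and we can define the $C^1$ function
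\[ c(t)\coloneqq\Big(\int_{\B^2_1}\abs{n(t,k)}^2\dd k\Big)^{-1}\operatorname{Re}\int_{\B^2_1}\tilde n(t,k)\overline{n(t,k)}\dd k,\quad t\in[0,T]. \]
For $t\in U$, we have $w(t)=c_0\tilde w(t)$ for some $c_0\in\R$, so $\tilde n(t,\cdot)=c_0n(t,\cdot)$ by \eqref{eq:Dm}, and hence $c_0=c(t)$. The preceding proof used the $C^2$ regularity only to differentiate this factor. It thus gives $c^2=1$ and $c'=0$ on $U$.

At a time $t\notin U$, we have $Dn=D\tilde n=0$ for all $k$ by \eqref{eq:Dn}. The time derivatives of $\tilde n\overline n$ and $\abs n^2$ are then $\zeta(t)$ times their angular derivatives, which integrate to zero over the disk. So $c'(t)=0$ here as well.

Consequently, $c$ is constant and $w=c\tilde w$ on $[0,T]$. If $U$ is nonempty, then $c=\pm1$, and otherwise $w=\tilde w=0$. In both cases, $\tilde R\in\{R,\Sigma R\Sigma\}$.
\end{proof}

This does not conflict with the ambiguity for degenerate motions in \cite[Lemma~3.7]{ElbSchm25}, since the second object constructed there need not have compact support.

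\subsection{Genericity of PB-asymmetry}
We now apply the construction from Section~\ref{sec:construction} to lines. The value of $k_0$ is irrelevant here.

\begin{theorem}\label{thm:pb_generic}
The PB-symmetric objects form a closed, nowhere dense subset of $\mathcal O$.
\end{theorem}
\begin{proof}
If $f_j\to f$ and $f_j$ satisfies \eqref{eq:pb_sym} with orthonormal vectors $\xi_j,\eta_j$, we select a subsequence along which these converge and pass to the limit with \eqref{eq:continuity}. So $\mathcal S_{\mathrm{PB}}$ is closed.

If $f$ satisfies \eqref{eq:pb_sym}, we put $H(\mu)\coloneqq\mu\xi$ and $\nu\coloneqq\eta\times\xi$. Then $H(\mu)\times\nu=\mu\eta$, so $(H,\nu)$ is a test pair with $L_{H,\nu}f=0$. The complement of $\mathcal S_{\mathrm{PB}}$ therefore contains the dense set from Proposition~\ref{thm:dense}.
\end{proof}

\section{Conclusion}
For all objects in an open and dense subset of $\mathcal O$, every $C^1$ motion is determined by the diffraction tomography data and, up to the reflection $\Sigma$, by the parallel-beam data. Uniqueness comes from the transport equation \eqref{eq:transport} and its first normal derivative. Density comes, in both models, from the explicit objects $p+\varepsilon g_N$, whose asymmetry can be read off from orders of vanishing at the origin.

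\begin{thebibliography}{9}
\bibitem{ElbRitSchSchm20}
P.~Elbau, M.~Ritsch-Marte, O.~Scherzer, and D.~Schmutz. ``Motion reconstruction for optical tomography of trapped objects''. \emph{Inverse Problems} 36 (2020), 044004. Preprint: arXiv:1907.01387.

\bibitem{ElbSchm25}
P.~Elbau and D.~Schmutz. ``Uniqueness of angular velocity reconstruction in parallel-beam and diffraction tomography''. 2025. arXiv:2510.18829.

\bibitem{Gon88}
A.~B.~Goncharov. ``Integral geometry and three-dimensional reconstruction of randomly oriented identical particles from their electron microphotos''. \emph{Acta Applicandae Mathematicae} 11 (1988), 199--211.

\bibitem{Hee87}
M.~van Heel. ``Angular reconstitution: a posteriori assignment of projection directions for 3D reconstruction''. \emph{Ultramicroscopy} 21 (1987), 111--123.

\bibitem{KurZic21}
P.~Kurlberg and G.~Zickert. ``Formal uniqueness in Ewald sphere corrected single particle analysis''. 2021. arXiv:2104.05371.

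\bibitem{Lam08}
L.~Lamberg. ``Unique recovery of unknown projection orientations in three-dimensional tomography''. \emph{Inverse Problems and Imaging} 2 (2008), 547--575.

\bibitem{QueElbSchSte24}
M.~Quellmalz, P.~Elbau, O.~Scherzer, and G.~Steidl. ``Motion detection in diffraction tomography by common circle methods''. \emph{Mathematics of Computation} 93 (2024), 747--784. Preprint: arXiv:2209.08086.

\bibitem{ShaKilKhoLanSin19}
N.~Sharon, J.~Kileel, Y.~Khoo, B.~Landa, and A.~Singer. ``Method of moments for 3-D single particle ab initio modeling with non-uniform distribution of viewing angles''. 2019. arXiv:1907.05377.
\end{thebibliography}

\end{document}
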